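\documentclass{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Permutations and interval maps of bounded entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bandt, Keller and Pompe (2002) showed that the entropy of a piecewise monotone interval map is the growth rate of the number of permutations realized by its orbits. We prove that this holds for every continuous interval map up to an absolute additive constant. In fact, all maps of entropy at most $\log\beta$ together realize at most $(75\beta)^n$ permutations of length~$n$. For maps with $k$ monotone branches, we obtain the uniform error term $O(k\log^2 n)$, which is optimal in~$n$. We also answer a question of Charlier and Steiner on negative beta-shifts.
\end{abstract}

\maketitle

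\section{Introduction}
The relative order of $n$ consecutive points in an orbit of an interval map is a permutation of length~$n$.
Bandt, Keller and Pompe~\cite{BKP} proved that, for a piecewise monotone map, the exponential growth rate of the number of these permutations is the topological entropy.
Their theorem led to detailed studies of the permutations realized by full shifts~\cite{AEK,Eli09}, $\beta$-shifts~\cite{Eli11}, negative $\beta$-shifts~\cite{CS,EM1} and signed shifts~\cite{EM2}.

Much less is known without piecewise monotonicity.
Misiurewicz~\cite{Mis03} showed that the theorem fails for general continuous maps.
Its measure-theoretic version was extended to many maps with countably many branches by Gutjahr and Keller~\cite{GK}, but Maga and Szepessy~\cite{MaSz} found that a generic continuous map preserving Lebesgue measure has permutation entropy of order $n\log n$ along a subsequence.
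To our knowledge, it was not known whether a continuous map of finite entropy can realize superexponentially many permutations.
We show that it cannot, and that the growth rate exceeds the entropy by at most an absolute constant.
The bound holds even if the map is allowed to depend on the permutation.
It resembles the theorem of Marcus and Tardos~\cite{MaTa}, which does not apply here because orbits only forbid patterns in consecutive positions.

For piecewise monotone maps, the remaining question is the speed of convergence.
Dil\~ao and Amig\'o~\cite{DA} observed that even the convergence for lap numbers is very slow near the Feigenbaum parameter.
We give an error term that depends only on the number of branches.
The slowest possible convergence occurs for $(-\beta)$-transformations with $\beta$ close to~$1$.
Charlier and Steiner~\cite{CS} asked whether the number of permutations realized by all $(-\beta)$-transformations grows polynomially, and we show that it does not.

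\section{Definitions and main results} \label{sec:main}
Let $X$ be a totally ordered set and $f\colon X \to X$.
If the points $x_t = f^{t-1}(x)$, $1 \le t \le n$, are distinct, then $\mathrm{Pat}(x,f,n)$ is the permutation $\pi \in \mathcal{S}_n$ such that $\pi(s) < \pi(t)$ if and only if $x_s < x_t$.
We write $\mathcal{A}_n(f)$ for the set of these \emph{patterns}.
A \emph{continuous interval map} is a continuous map $f$ from a compact interval to itself, and $h(f)$ is its topological entropy.
Logarithms are natural.
Set
\[
B(\pi) = \inf\big\{e^{h(f)}:\, f \mbox{ is a continuous interval map},\ \pi \in \mathcal{A}_n(f)\big\}.
\]

\begin{theorem} \label{t:main}
For all $n \ge 1$ and $\beta \ge 1$, we have
\[
\#\{\pi \in \mathcal{S}_n:\, B(\pi) \le \beta\} \le (75\beta)^n.
\]
If $\beta \le n$, then this number is at least $(\beta/8)^n$.
\end{theorem}

In particular, the $\beta$-Lipschitz interval maps together realize at most $(75\beta)^n$ patterns of length~$n$.
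The same bound holds for the number of cycles of period~$n$ whose entropy, in the sense of Misiurewicz and Nitecki~\cite{MN}, is at most $\log\beta$.

Let $\underline{h}^*(f)$ and $\overline{h}^*(f)$ be the lower and upper limits of $\frac1n \log \#\mathcal{A}_n(f)$, with the convention $\log 0 = 0$.

\begin{theorem} \label{t:cont}
Every continuous interval map satisfies
\[
h(f) \le \underline{h}^*(f) \le \overline{h}^*(f) \le h(f) + \log 75.
\]
For each real $h \ge 0$, there is a continuous interval map with $h(f) = h$ and $\overline{h}^*(f) \ge h + 1/25$.
\end{theorem}

Thus $\#\mathcal{A}_n(f)$ is exponentially bounded if and only if $h(f)$ is finite, and an additive constant is needed at every value of the entropy.
It also follows that the superlinear permutation entropy of~\cite{MaSz} requires infinite topological entropy.
The first inequality is a standard consequence of the existence of horseshoes; the new one is the last.
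We do not know the best constant, which lies between $\log 2$ and $\log 75$.

A map $f$ from a bounded interval to itself is \emph{piecewise monotone with $k$ branches} if there are points $e_0 < \dots < e_k$, with $e_0$ and $e_k$ the ends of the interval, such that $f$ is continuous and strictly monotone on each $I_i = (e_{i-1},e_i)$.
Nothing is required at the points~$e_i$.
A word $w = w_1\cdots w_n$ is \emph{admissible} if
\[
Z(w) = \{x:\, f^{t-1}(x) \in I_{w_t} \mbox{ for } 1 \le t \le n\}
\]
is not empty.
Then $Z(w)$ is an open interval on which $f^n$ is continuous and strictly monotone.
The number $p(n)$ of admissible words of length~$n$ is nondecreasing and submultiplicative, and the entropy of $f$ is
\[
h = \lim_{n\to\infty} \tfrac1n \log p(n) = \inf_{n \ge 1} \tfrac1n \log p(n).
\]
For continuous~$f$, we have $h = h(f)$ by Misiurewicz and Szlenk~\cite{MiSz}, and $p(n)$ is the lap number of $f^n$ when the $I_i$ are the laps of~$f$.

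\begin{theorem} \label{t:pm}
Let $f$ be piecewise monotone with $k$ branches and entropy~$h$, and let $n \ge 2$.
Then both $\log \#\mathcal{A}_n(f)$ and $\log p(n)$ are at most
\[
nh + 250\, k \log^2 n.
\]
If $h > 0$, then $\log \#\mathcal{A}_n(f) \ge nh - (k-1)\log(n+1)$.
\end{theorem}

This gives a growth gap: the number of patterns, or of laps, is either exponential or at most $n^{250 k\log n}$.
A rate such as $e^{\sqrt n}$ never occurs.
For a fixed continuous map of positive entropy, kneading theory~\cite{MT} gives a smaller error term for $p(n)$, but with constants depending on the map.

For $\beta > 1$, consider the $(-\beta)$-transformation $T_{-\beta}(x) = \lfloor\beta x\rfloor + 1 - \beta x$ on $(0,1]$, which has entropy $\log\beta$.
As in~\cite{CS}, let $B_-(\pi)$ be the infimum of the $\beta > 1$ with $\pi \in \mathcal{A}_n(T_{-\beta})$, and let $c_n$ be the number of $\pi \in \mathcal{S}_n$ with $B_-(\pi) = 1$.
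These are the permutations realized for all $\beta > 1$.

\begin{theorem} \label{t:cn}
We have
\[
\log c_n = \frac{\log^2 n}{2\log 2} - \frac{\log n\, \log\log n}{\log 2} + O(\log n).
\]
\end{theorem}

Letting $\beta \to 1$ in $\#\mathcal{A}_n(T_{-\beta}) \ge c_n$ shows that $\log^2 n$ in Theorem~\ref{t:pm} cannot be replaced by a function of smaller order, even for $k = 2$.
Growth of this kind is familiar from the lap numbers of the Feigenbaum map~\cite{MT} and from Mahler's partition problem~\cite{dB}.

We will use covering matrices.
Let $\tau$ be a map from a subset of $\{1,\dots,n\}$ to $\{1,\dots,n\}$.
For $1 \le i,j < n$, put $M(\tau)_{ij} = 1$ if $\tau$ is defined at $i$ and $i+1$ and the \emph{gap} $[j,j+1]$ lies between $\tau(i)$ and $\tau(i+1)$.
Put $M(\tau)_{ij} = 0$ otherwise.
For $\pi \in \mathcal{S}_n$, let $M_\pi$ be the matrix of the map $\pi(t) \mapsto \pi(t+1)$, $1 \le t < n$, which is undefined at $\pi(n)$.
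The spectral radius is denoted by~$\rho$.

We recall two facts from~\cite{BGMY} and \cite[Section~4.4]{ALM}.
First, let $f$ be continuous, let $G_i$ be nondegenerate closed intervals with disjoint interiors, and let $M$ be a $0$--$1$ matrix such that $f(G_i) \supseteq G_j$ whenever $M_{ij} = 1$.
Then $\rho(M) \le e^{h(f)}$.
Taking the intervals between neighboring points of an orbit with pattern~$\pi$, we obtain
\begin{equation} \label{e:rho}
\rho(M_\pi) \le B(\pi).
\end{equation}
Second, if $\tau$ is defined everywhere, then the map $f_\tau$ on $[1,n]$ that extends $\tau$ and is affine on each gap has entropy $\log\max\{1,\rho(M(\tau))\}$.

\section{Examples} \label{sec:examples}
The second and third examples are used in the proof of Theorem~\ref{t:cont}.
The second one is elementary, and we claim no novelty for it; compare~\cite{Mis03}.

\begin{enumerate}
\item
Let $\pi = 2341$.
The rows of $M_\pi$ are $000$, $001$ and $111$, so that $\rho(M_\pi) = \frac{1+\sqrt5}{2}$.
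The map $\tau$ sending $1,2,3,4$ to $3,3,4,1$ has the same matrix, and $\mathrm{Pat}(2,f_\tau,4) = \pi$.
Hence $B(\pi) = \frac{1+\sqrt5}{2}$.

\item \label{x:zero}
Choose signs $\varepsilon_1,\dots,\varepsilon_{n-1}$, and set $x_t = \varepsilon_t 2^{-t}$ for $t < n$, $x_n = 0$.
Define $f(x_t) = x_{t+1}$ for $t < n$, $f(0) = 0$, and interpolate linearly.
Then $|f(x)| \le |x|/2$, thus $h(f) = 0$.
The pattern of $x_1$ determines the signs, so at least $2^{n-1}$ patterns of length $n$ are realized with zero entropy.

\item \label{x:tower}
Let $h \ge 1/2$ and $s = \max\{6, \lceil e^h/2\rceil\}$, and let $q$ be a large power of~$2$.
Let $\mathcal{F}$ be the set of $\sigma \in \mathcal{S}_q$ such that all column sums of $M(\sigma)$ are at most~$2s$.

We bound $\#\mathcal{F}$ with the encoding of Fran\c{c}on and Viennot~\cite{FV}.
Start from one slot~$\diamond$ and, for $j = 1,\dots,q$, replace some slot by $j$, $j\diamond$, $\diamond j$ or $\diamond j\diamond$, ending with no slot.
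Different choices give different permutations, and the $j$th column sum is at most twice the number of slots after step~$j$.
Use $s-1$ steps to create $s$ slots, keep $s-1$ or $s$ slots during $q-2s$ steps, and finish in $s+1$ steps.
Each middle step can be made in at least $3s-3$ ways, thus $\#\mathcal{F} \ge (3s-3)^{q-2s}$.

Take a cycle $\theta \in \mathcal{S}_q$ with $\rho(M(\theta)) = 1$, for instance a period doubling cycle.
Replace each of its points by a block of $q$ consecutive integers.
Define $\tau \in \mathcal{S}_{q^2}$ by mapping the $i$th block along the cycle onto the next one according to $\sigma_i \in \mathcal{S}_q$.
With $r = \lfloor (qh - \log q)/\log(2s)\rfloor < q$, choose $\sigma_1,\dots,\sigma_r$ freely in $\mathcal{F}$, let $\sigma_i$ be the identity for $r < i < q$, and choose $\sigma_q$ so that $\tau$ is a cycle.

Gaps inside blocks cover only gaps inside blocks, and the gaps between blocks cover each other according to $M(\theta)$.
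The column sums of $M(\sigma_1)\cdots M(\sigma_q)$ are at most $(2s)^r q \le e^{qh}$.
Therefore $h(f_\tau) \le h$.
As $\mathrm{Pat}(1,f_\tau,q^2)$ determines~$\tau$, we get at least $(3s-3)^{(q-2s)r}$ patterns of length~$q^2$ with entropy at most~$h$.
As $q \to \infty$, their growth rate tends to
\[
h + \frac{h}{\log(2s)} \log\frac{3s-3}{2s} \ge h + \frac15 \log\frac54 > h + \frac1{25}.
\]
\end{enumerate}

\section{Permutations with small spectral radius}
The upper bound in Theorem~\ref{t:main} comes from the following statement about matrices.

\begin{proposition} \label{p:count}
For $\beta \ge 1$, at most $(75\beta)^n$ permutations $\pi \in \mathcal{S}_n$ satisfy $\rho(M_\pi) \le \beta$.
\end{proposition}

The idea is to follow an orbit of a random function, namely a Cauchy process, and to show that each of these permutations appears with probability at least $(75\beta)^{-n}$.
(Iterated processes with independent increments were studied for other purposes in~\cite{CM}.)
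We use two lemmas.
The first one provides lengths for the gaps of~$\pi$, with a bound on their sum that does not depend on~$\beta$.
Put
\[
K = 3\,(4/3)^n.
\]

\begin{lemma} \label{l:lengths}
Let $\beta \ge 1$, and let $M$ be a $0$--$1$ matrix of size $n-1$ with $\rho(M) \le \beta$.
There is a vector $L$ such that $L_i \ge 1$ and $(ML)_i \le 4\beta L_i$ for all~$i$, and $\sum_i L_i \le K$.
\end{lemma}

\begin{proof}
Let $A = M/(4\beta)$ and $L = \sum_{j\ge0} A^j \mathbf{1}$, where $\mathbf{1}$ is the vector of ones.
Then $L = \mathbf{1} + AL$, which gives the first two properties.

Renumber the indices so that $L_1 \le \dots \le L_{n-1}$, and set $S_j = L_1 + \dots + L_j$, $S_0 = 0$.
The principal submatrix of $A$ on the indices $j,\dots,n-1$ has spectral radius at most~$1/4$.
Hence it cannot multiply every coordinate of a positive vector by more than~$1/4$, and there is some $i \ge j$ with $\sum_{t\ge j} A_{it} L_t \le L_i/4$.
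The entries of $A$ are at most~$1/4$, thus
\[
L_i \le 1 + S_{j-1}/4 + L_i/4, \qquad \mbox{and so} \qquad L_j \le L_i \le (S_{j-1}+4)/3.
\]
We obtain that $S_j + 4 \le \frac43 (S_{j-1}+4)$, hence $S_{n-1} \le 4\,(4/3)^{n-1} = K$.
\end{proof}

For $u > 0$, let
\[
C_u(z) = \frac{\kappa\, u}{u^2+z^2}
\]
be the Cauchy density, where $\kappa = 0.3183\ldots$ is the normalizing constant.
Recall that $C_u * C_v = C_{u+v}$.
Fix $\Lambda > 0$ and $y_1 = 0$.
For distinct real numbers $y_1,\dots,y_n$, define
\[
\Phi_n(y) = \prod_{(s,t)} C_{\Lambda(y_t-y_s)}(y_{t+1}-y_{s+1}),
\]
where the product runs over the $n-2$ pairs $(s,t)$ such that $y_s < y_t$ are neighbors in the set $\{y_1,\dots,y_{n-1}\}$.
In particular, $\Phi_2 = 1$.

\begin{lemma} \label{l:cauchy}
For $n \ge 2$, we have $\int_{|y_2|\le K} \Phi_n(y)\, dy_2\cdots dy_n = 2K$.
\end{lemma}

\begin{proof}
It suffices to show that $\int \Phi_n\, dy_n = \Phi_{n-1}$ for $n \ge 3$.
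The variable $y_n$ occurs only in the factors whose pair contains $n-1$.
If $y_{n-1}$ is the largest or the smallest of $y_1,\dots,y_{n-1}$, then there is one such factor, its integral is~$1$, and the other factors are those of~$\Phi_{n-1}$.
Otherwise, $y_{n-1}$ has two neighbors $y_s < y_t$, and
\[
\int C_{\Lambda(y_{n-1}-y_s)}(y_n-y_{s+1})\, C_{\Lambda(y_t-y_{n-1})}(y_{t+1}-y_n)\, dy_n = C_{\Lambda(y_t-y_s)}(y_{t+1}-y_{s+1}).
\]
This is the only factor of $\Phi_{n-1}$ that does not occur in~$\Phi_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:count}]
We can assume that $n \ge 3$.
Take $\Lambda = 8\beta$, and put $\delta = \kappa(\log 5)/16$, so that $31.2 < 1/\delta < 31.3$.
Let $\rho(M_\pi) \le \beta$, and let $L$ be given by Lemma~\ref{l:lengths} for $M = M_\pi$.

Consider the points $y = (y_1,\dots,y_n)$ with $y_1 = 0$ whose coordinates are ordered according to~$\pi$.
They are parametrized by the distances $g_1,\dots,g_{n-1}$ between neighboring coordinates, read from left to right, and this change of variables has determinant~$\pm1$.
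Let $R_\pi$ be the set of those points for which $0 < g_i \le L_i$ for all~$i$.
On $R_\pi$, any two coordinates differ by at most~$K$; in particular, $|y_2| \le K$.
We claim that
\begin{equation} \label{e:box}
\int_{R_\pi} \Phi_n \ge K^{-2} (\delta/\beta)^{n-2}.
\end{equation}

Call $i$ \emph{regular} if $\pi(n) \notin \{i,i+1\}$.
Each regular $i$ gives a factor of~$\Phi_n$, for the pair with $\pi(s) = i$, $\pi(t) = i+1$.
On $R_\pi$, this pair satisfies
\[
y_t - y_s = g_i, \qquad |y_{t+1}-y_{s+1}| = (M_\pi g)_i \le (M_\pi L)_i \le 4\beta L_i.
\]
Hence the factor is at least $C_{\Lambda g_i}(4\beta L_i)$.
This bound depends only on~$g_i$, and
\[
\int_0^{L_i} \frac{\kappa \Lambda g}{\Lambda^2g^2 + 16\beta^2L_i^2}\, dg = \frac{\kappa}{2\Lambda} \log\Big(1+\frac{\Lambda^2}{16\beta^2}\Big) = \frac{\delta}{\beta}.
\]

If $\pi(n) \in \{1,n\}$, then all $n-2$ factors are of this form.
The remaining variable ranges over an interval of length at least~$1$, and \eqref{e:box} follows.

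Otherwise, $n-3$ indices are regular, and there is one more factor, which comes from the two neighbors of~$y_n$.
It has the form $C_{\Lambda u}(z)$, with $u = g_{\pi(n)-1} + g_{\pi(n)} \le K$ and $|z| \le K$.
As $\Lambda \ge 8$, we have
\[
C_{\Lambda u}(z) \ge \frac{\kappa\Lambda u}{(\Lambda^2+1)K^2} \ge \frac{8\kappa u}{65\beta K^2} \ge \frac{\delta u}{\beta K^2}.
\]
The two variables in $u$ range at least over the unit square, on which $u$ has integral~$1$.
This proves \eqref{e:box} in the second case.

The sets $R_\pi$ are disjoint.
By Lemma~\ref{l:cauchy} and~\eqref{e:box}, their number is at most
\[
2K^3 (\beta/\delta)^{n-2} = \frac{54\,\delta^2}{\beta^2} \Big(\frac{64\beta}{27\delta}\Big)^n \le (75\beta)^n. \qedhere
\]
\end{proof}

\section{Itineraries of piecewise monotone maps}
In this section, $f$ is piecewise monotone with $k$ branches and entropy~$h$.
We fix $n \ge 2$, and $m = \lfloor\log_2 n\rfloor + 1$ is the number of powers of~$2$ that do not exceed~$n$.
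We write $w_{[i,j]} = w_i\cdots w_j$, and $|w|$ is the length of~$w$.

\begin{proposition} \label{p:words}
We have $p(n) \le (n+1)^{48km+3}\, e^{nh}$.
\end{proposition}

We work with a version of Hofbauer's Markov diagram~\cite{Hof}.
The new point is that $O(k)$ vertices in each dyadic range of levels control all paths of the diagram.

For a nonempty admissible word~$w$, let $j_-(w)$ be the least $j \ge 1$ such that $Z(w_{[1,j]})$ and $Z(w)$ have the same left endpoint.
Define $j_+(w)$ in the same way with right endpoints.
The \emph{ages} of $w$ are the numbers $|w|+1-j_\pm(w)$.
We denote the larger one by $a(w)$ and the smaller one by $b(w)$.
When a letter $i$ is appended, each age either increases by one or is reset to~$1$.
Hence, if $wi$ is admissible, then
\begin{align}
b(wi) > 1 \quad &\mbox{implies} \quad b(wi) = b(w)+1,\ a(wi) = a(w)+1, \label{e:age1} \\
a(wi) \ne a(w)+1 \quad &\mbox{implies} \quad a(wi) \le \min\{a(w),\, b(w)+1\}. \label{e:age2}
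\end{align}

We say that $w$ is \emph{critical} if $a(w) = |w|$, i.e., if $Z(w)$ shares an endpoint with~$I_{w_1}$.
The critical words form $2k$ families, one for each choice of a first letter $i$ and an endpoint of~$I_i$.
Each family contains at most one word of each length and is closed under taking nonempty prefixes.
The \emph{core} $\gamma(w)$ is the suffix of $w$ of length~$a(w)$.

\begin{lemma} \label{l:core}
Let $w$ be nonempty and admissible, and let $z$ be a possibly empty word.
Then $wz$ is admissible if and only if $\gamma(w)z$ is admissible.
In this case, the two words have the same ages and the same core.
In particular, $\gamma(w)$ is critical.
\end{lemma}

\begin{proof}
Write $w = vw'$ with $w' = \gamma(w)$.
We can assume that $v$ is not empty.
The map $f^{|v|}$ is a homeomorphism from $Z(v)$ onto an open interval~$F$, and it sends $Z(vz')$ onto $F \cap Z(z')$ for every nonempty word~$z'$.
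Since $j_\pm(w) > |v|$, both endpoints of $Z(w)$ lie in~$Z(v)$.
Thus both endpoints of $F \cap Z(w')$ lie in~$F$, which means that the closure of $Z(w')$ is contained in~$F$.
Therefore, $f^{|v|}$ maps $Z(wz)$ onto $Z(w'z)$, and the first claim follows.

Let $z'$ be a nonempty prefix of an admissible word~$w'z$.
An endpoint of $Z(w'z)$ lies in~$F$, so it is an endpoint of $F \cap Z(z')$ if and only if it is an endpoint of~$Z(z')$.
Hence the numbers $j_\pm(wz)$ are the numbers $|v| + j_\pm(w'z)$, possibly in the other order.
This gives the same ages, and thus the same core.
\end{proof}

The \emph{path} of an admissible word $w$ is the sequence of critical words $v_j = \gamma(w_{[1,j]})$, $1 \le j \le |w|$.
By Lemma~\ref{l:core}, we have $v_{j+1} = \gamma(v_jw_{j+1})$.
A critical word $v$ with $|v| \le n$ is \emph{special} if
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item \label{i:1}
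$|v|$ is a power of~$2$, or
\item \label{i:2}
$b(v)$ is a power of~$2$ and $|v| < 6\,b(v)$.
\end{enumerate}
An admissible word of length at most $n$ is \emph{reduced} if its path visits each special word at most once.

\begin{lemma} \label{l:reduced}
There are at most $12km$ special words and at most $(k(n+1)^2)^{12km+1}$ reduced words.
\end{lemma}

\begin{proof}
At most $2km$ critical words satisfy~(\ref{i:1}).
By~\eqref{e:age1}, two words of one family with $b(v) = 2^s$ have lengths differing by at least~$2^s$.
At most five of these lengths lie in $[2^s, 6\cdot2^s)$, thus at most $10km$ critical words satisfy~(\ref{i:2}).

Let $w$ be reduced, with path $(v_j)$, and put $a_j = |v_j|$, $b_j = b(v_j)$.
By Lemma~\ref{l:core}, these are the ages of~$w_{[1,j]}$.
Call $j$ a \emph{jump} if $a_{j+1} \ne a_j+1$.
The jump is \emph{long} if $a_{j+1} \le a_j/2$, and \emph{short} otherwise.

The nonnegative integer $\lfloor\log_2 a_j\rfloor$ starts from~$0$ and decreases at each long jump.
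It increases only by~$1$, and only on arrival at a word satisfying~(\ref{i:1}).
Hence there are at most $2km$ long jumps.

If $j$ is a short jump, then \eqref{e:age2} gives $a_j/2 < b_j+1$, thus $a_j \le 3b_j$.
Let $2^s \le b_j < 2^{s+1}$ and $i = j - (b_j - 2^s)$.
By~\eqref{e:age1}, we have $b_i = 2^s$, and $j$ is the first jump with $j \ge i$.
Moreover, $a_i \le a_j < 6b_i$, so $v_i$ satisfies~(\ref{i:2}).
Different short jumps give different~$i$, hence there are at most $10km$ short jumps.

Cut $w$ after the letter $w_j$ for each jump~$j$.
This gives at most $12km+1$ pieces.
Within a piece, $a_j$ increases by one at each step, so the piece ending at position $j$ is a suffix of~$v_j$.
The critical words of length at most $n$ have at most $k(n+1)^2$ suffixes, the empty word included, and the bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:words}]
If $k > n$, then $p(n) \le k^n \le (n+1)^k$.
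Assume in the following that $k \le n$.

A \emph{loop} at a critical word $v$ is a possibly empty word $z$ such that $vz$ is admissible and $\gamma(vz) = v$.
By Lemma~\ref{l:core}, loops at $v$ can be concatenated freely.
If there are $N$ loops of length $j \ge 1$ at~$v$, then $p(ij) \ge N^i$ for all~$i$, thus $N \le e^{jh}$.

Let $w$ be admissible of length~$n$, and follow its path.
Whenever it reaches a special word~$v$, delete the loop $z_v$ that leads to the last visit to~$v$, and continue from there.
For the special words that are not met in this process, let $z_v$ be empty.
By Lemma~\ref{l:core}, the remaining word is reduced, and together with the loops $z_v$ it determines~$w$.

There are at most $n^{12km}$ possibilities for the lengths of the loops.
These lengths sum to less than~$n$, so each possibility allows at most $e^{nh}$ families of loops.
By Lemma~\ref{l:reduced},
\[
p(n) \le \big(k(n+1)^2\big)^{12km+1}\, n^{12km}\, e^{nh} \le (n+1)^{48km+3}\, e^{nh}. \qedhere
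\]
\end{proof}

It remains to compare words with patterns.
Such comparisons go back to~\cite{BKP}; the last step in the next proof is close to \cite[Lemma~11]{CS}.

\begin{lemma} \label{l:upper}
Let $X$ be totally ordered, and let $g\colon X \to X$ be strictly monotone on each of the subsets $X_1 < \dots < X_k$.
For each word $w$ of length $n-1$, the points $x$ with $g^{t-1}(x) \in X_{w_t}$, $1 \le t < n$, realize at most $4(n-1)$ patterns of length~$n$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be the distinct iterates of such a point.
Choose a neighbor $x_r$ of $x_n$ among them, and record $r$ and the order of $x_r$ and~$x_n$.
There are at most $2(n-1)$ possibilities.
We show that one more bit determines the order of $x_1,\dots,x_{n-1}$, and hence the pattern.

Set $\sigma(t) = t+1$ for $t < n-1$, and $\sigma(n-1) = r$.
Let $s,t < n$ be distinct.
If $w_s \ne w_t$, then the order of $x_s$ and $x_t$ is known.
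If $w_s = w_t$ and $\sigma(s) = \sigma(t)$, then $\{s+1,t+1\} = \{r,n\}$, and the order is again known.
In the remaining case, the order of $x_s,x_t$ is that of $x_{\sigma(s)},x_{\sigma(t)}$ or its reverse, according to the monotonicity of $g$ on~$X_{w_s}$, because $x_r$ and $x_n$ are neighbors.

Hence the order is known unless the remaining case applies to $\sigma^j(s),\sigma^j(t)$ for all $j \ge 0$.
Then some iterate of $\sigma$ takes $s$ and $t$ to two distinct elements of
\[
E = \{r \le i < n:\, w_{\sigma^j(i)} = w_{\sigma^j(r)} \mbox{ for all } j \ge 0\}.
\]
As $\sigma$ rotates $\{r,\dots,n-1\}$, the set $E$ is a single cycle of some power~$\sigma^q$.
If $E$ is ordered by the values~$x_i$, then $\sigma^q$ is a monotone permutation of~$E$.
Its square is the identity, thus $\#E \le 2$, and one bit gives the order on~$E$.
\end{proof}

In the other direction, suppose that $x_t$ lies in the $w_t$th of $k$ disjoint intervals, for $1 \le t \le n$.
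Then
\begin{equation} \label{e:letters}
\mbox{the order of $x_1,\dots,x_n$ and the letter counts of $w$ determine $w$,}
\end{equation}
and there are $\binom{n+k-1}{n} \le (n+1)^{k-1}$ possibilities for the letter counts.

\begin{lemma} \label{l:lower}
If $h > 0$, then $\#\mathcal{A}_n(f) \ge e^{nh}\big/\binom{n+k-1}{n}$.
\end{lemma}

\begin{proof}
The infinite words with admissible prefixes form a subshift of entropy~$h$.
It carries an ergodic measure of entropy~$h$, which has no atoms.
At least $e^{nh}$ words of length $n$ have positive measure, and each of them has uncountably many extensions in the subshift.

If an element $y$ of the subshift is not the itinerary of a point, then the nested open intervals $Z(y_{[1,j]})$ eventually share an endpoint.
This happens for only countably many~$y$.
Hence each word of positive measure begins an itinerary that is not eventually periodic.
The corresponding point has distinct iterates, and we conclude by~\eqref{e:letters}.
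\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{t:main}]
The upper bound follows from~\eqref{e:rho} and Proposition~\ref{p:count}.
For $\beta < 2$, the lower bound follows from Example~(\ref{x:zero}).
Let $2 \le \beta \le n$ and $k = \lfloor\beta\rfloor$.
A continuous piecewise affine map with $k$ surjective branches has entropy $\log k$.
By Lemma~\ref{l:lower}, it has at least $k^n/4^n \ge (\beta/8)^n$ patterns of length~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cont}]
If $h(f) < \infty$, then Theorem~\ref{t:main} gives $\#\mathcal{A}_n(f) \le (75\,e^{h(f)})^n$, which proves the last inequality.

For the first one, let $0 < \eta < h(f)$.
By Misiurewicz's horseshoe theorem \cite[Theorem~4.3.5]{ALM}, there are $q$ and $k \ge e^{q\eta}$ closed intervals such that the image of each of them under $f^q$ contains them all.
(Passing to an iterate and keeping every other interval, we can take them disjoint.)
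Every infinite word on $k$ letters is the itinerary of a point under~$f^q$, and this point has an infinite orbit if the word is not eventually periodic.
With $j = \lceil n/q\rceil$, \eqref{e:letters} gives $\#\mathcal{A}_n(f) \ge k^j/(j+1)^{k-1}$.
Thus $\underline{h}^*(f) \ge \eta$.

Let now $h \ge 0$.
Example~(\ref{x:zero}) for $h \le 1/2$, and Example~(\ref{x:tower}) for $h \ge 1/2$, give countably many continuous interval maps of entropy at most~$h$ that together realize at least $e^{n(h+1/25)}$ patterns of length~$n$, for infinitely many~$n$.
Add a map of entropy exactly~$h$.
Place increasing affine copies of all these maps on the intervals $[2^{-2j-1},2^{-2j}]$, $j \ge 0$, interpolate linearly between them, and set $f(0) = 0$.
Then $f$ is continuous on $[0,1]$, and it is increasing between consecutive intervals.
Every orbit enters one of the invariant intervals or converges to a fixed point.
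By the variational principle, $h(f) = h$, while $\overline{h}^*(f) \ge h + 1/25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pm}]
By Lemma~\ref{l:upper}, the points whose first $n-1$ iterates avoid $e_0,\dots,e_k$ realize at most $4(n-1)\,p(n-1)$ patterns.
Any other point is determined by the first time its orbit meets some~$e_i$, the index~$i$, and the itinerary before that time, since $f^{|w|}$ is injective on~$Z(w)$.
There are thus at most $(k+1)\,n\,p(n)$ other points.
As $m \ge 2$, Proposition~\ref{p:words} gives
\[
\max\{p(n),\, \#\mathcal{A}_n(f)\} \le (k+5)\,n\,p(n) \le (n+1)^{51km}\, e^{nh}.
\]
The upper bounds follow from $m \le 2\log_2 n$ and $\log(n+1) \le (\log_2 3)\log n$.
The lower bound is Lemma~\ref{l:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cn}]
We order infinite words alternately: if $v$ and $w$ first differ at position~$j$, then $v < w$ means $v_j < w_j$ for odd~$j$ and $v_j > w_j$ for even~$j$.
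Let $\Sigma$ be the shift, $\varphi$ the substitution $0 \mapsto 1$, $1 \mapsto 100$, and $u = 1001110\cdots$ its fixed point, which is not eventually periodic.
Set
\[
\Omega = \{w \in \{0,1\}^\infty:\, \Sigma^j w \le u \mbox{ for all } j \ge 0\}.
\]
We use the following facts from~\cite{CS}.
The patterns of $T_{-\beta}$ are those of $\Sigma$ on the set $\Omega_{-\beta}$ of $(-\beta)$-expansions.
All shifts of an element of $\Omega_{-\beta}$ are at most the expansion of~$1$, which tends to $u$ as $\beta \to 1$; see also~\cite{LS}.
Finally, $\Omega \subseteq \Omega_{-\beta}$ for all $\beta > 1$, by \cite[Proposition~12]{CS}.

We first describe~$\Omega$.
The substitution $\varphi$ is strictly increasing, because it preserves the parity of lengths and maps infinite words beginning with $0$ and $1$ to words beginning with $11$ and $10$, respectively.
Elements of $\Omega$ contain neither $101$ nor $1000$.
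Hence each of them, except $0^\infty$, has the form $0^i\varphi(v)$.
The shifts of $0^i\varphi(v)$ that begin with~$1$ are the words $\varphi(\Sigma^j v)$, and the others are smaller than~$u$.
Therefore,
\begin{equation} \label{e:Omega}
\Omega = \{0^\infty\} \cup \{0^i\varphi(v):\, i \ge 0,\ v \in \Omega\}.
\end{equation}
For $j \ge 1$, the word $\varphi^j(0)$ is a prefix of~$u$.
In particular, $u = \lim_{j\to\infty} \varphi^j(0^\infty) \in \Omega$.
The lengths $J_j = |\varphi^j(0)|$, $j \ge 0$, satisfy
\[
J_j = \big(2^{j+1}+(-1)^j\big)/3, \qquad J_0 + \dots + J_j \le 2J_j.
\]

For a finitely supported sequence $\nu = (\nu_j)_{j\ge0}$ of nonnegative integers, put
\[
w(\nu) = 0^{\nu_0}\, \varphi(0)^{\nu_1}\, \varphi^2(0)^{\nu_2} \cdots u, \qquad \|\nu\| = \sum_{j\ge0} \nu_jJ_j.
\]
Then $w(\nu) \in \Omega$ by~\eqref{e:Omega}.
Let $Q(x)$ be the number of $\nu$ with $\|\nu\| \le x$.
We claim that
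\begin{equation} \label{e:Q}
\frac{Q(n/2)}{n+1} \le c_n \le 4n\,Q(n).
\end{equation}

Iterating~\eqref{e:Omega}, every element of $\Omega$ is a concatenation of blocks $\varphi^j(0)$ with nondecreasing~$j$, followed by $u$ if there are only finitely many blocks.
A prefix of length $n-1$ thus consists of complete blocks and a prefix of~$u$.
Hence there are at most $Q(n)$ such prefixes.
If $B_-(\pi) = 1$, then $\pi$ is realized by elements of $\Omega_{-\beta}$ with $\beta \to 1$.
A subsequence of them converges to an element of~$\Omega$, so $\pi$ is realized by a binary word beginning with one of these prefixes.
Lemma~\ref{l:upper}, applied to~$\Sigma$, gives the upper bound in~\eqref{e:Q}.

Let $\nu \ne \nu'$ have norm at most $n/2$, and let $j$ be the first index where they differ, with $\nu_j < \nu'_j$.
After a common prefix of length at most $n/2 - J_j$, the words $w(\nu)$ and $w(\nu')$ continue with $\varphi^j(1\cdots)$ and $\varphi^j(0\cdots)$.
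By induction on~$j$, these first differ at position $J_0 + \dots + J_j \le 2J_j$.
As $J_j \le n/2$, the prefixes of length $n$ of $w(\nu)$ and $w(\nu')$ are different.
The words $w(\nu)$ are not eventually periodic and lie in all~$\Omega_{-\beta}$, so their patterns are defined and satisfy $B_-(\pi) = 1$.
Now \eqref{e:letters} gives the lower bound in~\eqref{e:Q}.

Finally, let $d = \log_2 x + O(1)$ be the number of $j$ with $J_j \le x$.
Comparing the number of lattice points in a simplex with its volume, we get
\[
\frac{x^d}{d!\,J_0\cdots J_{d-1}} \le Q(x) \le \frac{(3x)^d}{d!\,J_0\cdots J_{d-1}}.
\]
Therefore,
\begin{align*}
\log Q(x) &= d\log x - \tfrac12 d^2\log 2 - d\log d + O(d) \\
&= \frac{\log^2 x}{2\log 2} - \frac{\log x\,\log\log x}{\log 2} + O(\log x),
\end{align*}
and the theorem follows from~\eqref{e:Q}.
\end{proof}

\end{document}
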